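\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tg}{\mathsf t}
\newcommand{\s}{\mathsf s}
\newcommand{\core}{\mathsf c}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\inv}{^{-1}}
\newcommand{\ddl}{\left.\frac{d}{d\lambda}\right|_{\lambda=0}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Multiplicative foliations by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jotz and Ortiz that IM-foliations on a
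Lie algebroid correspond to morphic foliations on it, and to multiplicative
foliations on a source simply connected integration. The multiplicative
foliation is obtained from its restriction to the units by parallel transport
along the source fibers. Multiplicativity and involutivity are then checked at
the units. The statement on algebroids follows by applying the one on groupoids
to a vector bundle. No integration theorem for morphisms, cocycles or
$\mathcal{VB}$-algebroids is used.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This paper is concerned with the infinitesimal description of
\textbf{multiplicative foliations}, that is, of the involutive subbundles
$F_G\subseteq TG$ on a Lie groupoid $G\rr M$ which are subgroupoids of
$TG\rr TM$.

On a connected Lie group these objects correspond to the ideals of the Lie
algebra, and the foliation is recovered by translating the ideal around the
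group. On a Lie groupoid with Lie algebroid $A$, the ideal is replaced by an
\textbf{IM-foliation} $(A,F_M,F_\core,\nabla)$, also called an infinitesimal
ideal system. It consists of an involutive subbundle $F_M\subseteq TM$, a
subalgebroid $F_\core\subseteq A$ and a flat partial $F_M$-connection on
$A/F_\core$, compatible with the anchor and the bracket. Jotz and Ortiz
\cite{JoOr11,JoOr14} proved that these data classify the multiplicative
foliations on $G$ if $G$ is source simply connected. They also proved that the
same data classify the \textbf{morphic foliations} on $A$, i.e., the involutive
subbundles of $TA\to A$ which are subalgebroids of $TA\to TM$. The
correspondence had been stated before by Hawkins \cite{Hawkins08}.

\medskip

The proof in \cite{JoOr11} has three stages. A morphic foliation is built from
the data. It is then integrated to a subgroupoid of $TG$ with the Lie theory of
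$\mathcal{VB}$-algebroids of Bursztyn, Cabrera and del Hoyo \cite{BuCaHo16}.
Finally, a computation in the cotangent groupoid shows that the result is
involutive. The other approaches that we know also rest on an integration theorem
for an auxiliary object. The last two stages can be replaced by the integration
of Dirac structures \cite{Ortiz13}, or of double Lie algebroids \cite{BuCaHo16}.
Crainic, Salazar and Struchiner \cite{CrSaSt15} treat the case $F_M=TM$ by
integrating Spencer operators and proving a separate involutivity theorem.
Drummond and Egea \cite{DrEg19} describe all multiplicative distributions by
integrating forms with values in $\mathcal{VB}$-algebroids. For $F_M=TM$,
$F_\core=0$ and $M$ simply connected, Blaom \cite[\S5]{Blaom16} obtains the leaves
from the level sets of a morphism to a Lie group, given by Lie's second theorem.

\medskip

We show here that the method of translation still works on a groupoid. The
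foliation has to be $F_M\oplus F_\core$ along the units, and it has to be
invariant under the flow of $a^r$ for each $\nabla$-parallel section $a$ of $A$.
These flows reach every point of a connected source fiber, so there is only one
candidate. It is well defined because the Lie derivatives along the fields $a^r$
form a flat connection, along the source fibers, on the bundle
\[
(T\tg)\inv(F_M)/F_\core^r .
\]
The flows commute with right translations, so the remaining properties need only
be verified at the units. The only global fact that we use is that a flat
connection on a simply connected manifold has trivial holonomy.

\vspace*{0.5cm}

\paragraph{\textbf{Remark}}
The connection of a foliation, the descriptions of its parallel sections in
Propositions \ref{prop:parallel} and \ref{prop:linear}, and the spanning sections
in \eqref{eq:FA} are due to Jotz and Ortiz \cite{JoOr11} (see also
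\cite{Jotz12}). We prove all of these facts again. Flat connections along source
fibers are the usual tool for Lie's second theorem \cite{MoMr03}. Testing
involutivity at the units is an idea of \cite{JoOr11,CrSaSt15}, and linear
structures are treated as multiplicative structures on a vector bundle in
\cite{CrSaSt15}. What we have not found in the literature is the construction of
Section \ref{sec:reconstruction}, and the deduction of the whole theorem from it.

\vspace*{0.5cm}

\paragraph{\textbf{Structure of the paper and main results}}
Section \ref{sec:background} collects the background. In Section
\ref{sec:groupoids} we define the data of a multiplicative foliation, and in
Section \ref{sec:reconstruction} we reconstruct the foliation from them. Together
they prove the following.

\vspace*{0.3cm}
\noindent{\bf Theorem 1} {\it
Let $G\rr M$ be a Lie groupoid with Lie algebroid $A$. The data of every
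multiplicative foliation on $G$ form an IM-foliation on $A$. If $G$ is source
simply connected, then each IM-foliation on $A$ arises in this way from exactly
one multiplicative foliation on $G$.}
\vspace*{0.3cm}

In Section \ref{sec:algebroids} we apply Theorem 1 to the fiberwise addition of
$A$ and obtain the algebroid version.

\vspace*{0.3cm}
\noindent{\bf Theorem 2} {\it
Let $A$ be a Lie algebroid, not necessarily integrable. The data of every morphic
foliation on $A$ form an IM-foliation, and each IM-foliation on $A$ arises in this
way from exactly one morphic foliation $F_A$.

If $A$ is the Lie algebroid of $G$ and $F_G$ is a multiplicative foliation with
the same data as $F_A$, then the canonical isomorphism $j_G:TA\to A(TG)$ maps
$F_A$ onto $A(F_G)$.}
\vspace*{0.3cm}

These two statements contain the main theorem of \cite{JoOr11} (Theorem 5 there)
and its converse. Section \ref{sec:remarks} explains what happens if the source
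fibers are only connected. Two standard lemmas are proved in the appendix.

\vspace*{0.5cm}

\paragraph{\textbf{Notation}}
Manifolds are Hausdorff, ranks of bundles need only be locally constant, and
simply connected spaces are connected. We write $\Gamma(E)$ for the local sections
of a vector bundle $E$, and $\bar e$ for the class of $e$ in a quotient bundle.
The flow of a vector field $Y$ on a manifold $N$ is $\phi^Y_\lambda$. We say that
$Y$ \textbf{preserves} a subbundle $E\subseteq TN$ if
$[Y,\Gamma(E)]\subseteq\Gamma(E)$.

\section{Background}\label{sec:background}

\subsection{Right invariant flows}
Let $G\rr M$ be a Lie groupoid with source $\s$ and target $\tg$. We regard $M$ as
a submanifold of $G$, so that $TG|_M=TM\oplus A$ with $A=\ker T\s|_M$. The product
$v\star w$ of the \textbf{tangent groupoid} $TG\rr TM$ is the derivative of the
product of $G$. In particular it is linear in the pair $(v,w)$. A section
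$a\in\Gamma(A)$ defines the right invariant field $a^r(g)=a(\tg(g))\star0_g$. This
field is $\tg$-related to $\rho(a)$, and $[a^r,b^r]=[a,b]^r$.

Right translations carry integral curves of $a^r$ to integral curves. Hence any
finite composite $\psi$ of flow maps of right invariant fields satisfies
$\s(\psi(g))=\s(g)$ and $\psi(gh)=\psi(g)h$, whenever $\psi(g)$ and $gh$ are
defined. Differentiation gives
\begin{equation}\label{eq:translation}
T\s(T\psi(v))=T\s(v),\qquad T\psi(v\star w)=T\psi(v)\star w .
\end{equation}

\subsection{Flat partial connections and invariant subbundles}
Let $F\subseteq TN$ be an involutive subbundle. A \textbf{partial $F$-connection}
on a vector bundle over $N$ is a covariant derivative in the directions of $F$. If
it is flat, there are local frames of parallel sections: in a foliated chart,
transport a frame from a transversal along the plaques. The \textbf{Bott
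connection} $(X,\bar Y)\mapsto\overline{[X,Y]}$ is a flat partial $F$-connection
on $TN/F$.

The \textbf{complete lift} of a vector field $Y$ on $N$ is the vector field
$Y^T(v)=\ddl T\phi^Y_\lambda(v)$ on $TN$. The next two lemmas are proved in the
appendix.

\begin{lemma}\label{lem:lift}
Let $E\subseteq TN$ be a subbundle and $Y$ a vector field on $N$.
\begin{enumerate}
\item For $X\in\Gamma(E)$, the field $Y^T$ is tangent to $E$ at the point $X(x)$
if and only if $[X,Y](x)\in E$.
\item $Y$ preserves $E$ if and only if $Y^T$ is tangent to $E$, and this holds if
and only if the maps $T\phi^Y_\lambda$ send $E$ to $E$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:transport}
Let $G\rr M$ be source simply connected, and let $W\to G$ be a vector bundle with
a flat partial $(\ker T\s)$-connection $D$. Parallel transport along the source
fibers extends each smooth subbundle of $W|_M$ to a smooth subbundle $L$ of $W$,
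and $D_Y\Gamma(L)\subseteq\Gamma(L)$ for all $Y\in\Gamma(\ker T\s)$.
\end{lemma}

\subsection{The tangent algebroid}\label{sec:TA}
This subsection is needed only in Section \ref{sec:algebroids}. Let $q:A\to M$ be
a vector bundle. A section $a$ defines the \textbf{vertical lift} $a^\uparrow$,
the vector field on $A$ with flow $x\mapsto x+\lambda a(q(x))$. It also defines
two sections of $Tq:TA\to TM$, namely $Ta$ and
\[
\hat a(u)=(u,a(m))\in T_mM\oplus A_m=T_{0_m}A,\qquad u\in T_mM .
\]
If $A$ is a Lie algebroid, the \textbf{tangent algebroid} $TA\to TM$ is defined by
\begin{equation}\label{eq:TA}
\begin{gathered}
\rho_{TA}(Ta)=\rho(a)^T,\qquad \rho_{TA}(\hat a)=\rho(a)^\uparrow,\\
[Ta,Tb]=T[a,b],\qquad [Ta,\hat b]=\widehat{[a,b]},\qquad [\hat a,\hat b]=0 .
\end{gathered}
\end{equation}
If $A$ is the Lie algebroid of $G$, the canonical isomorphism $j_G:TA\to A(TG)$ is
given by
\begin{equation}\label{eq:j}
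j_G(Ta(u))=(a^r)^T(u),\qquad j_G(\hat a(u))=\ddl(u+\lambda a(m)).
\end{equation}
See \cite[\S9.7]{Mackenzie05} for these formulas.

A vector subbundle $B\to F_M$ of $TA\to TM$, over a subbundle $F_M\subseteq TM$,
is a \textbf{subalgebroid} if $\rho_{TA}(B)\subseteq TF_M$ and the sections of
$TA$ which restrict to sections of $B$ are closed under the bracket
\cite[\S4.3]{Mackenzie05}. By the Leibniz rule, it suffices to check these two
conditions on a family of such sections whose restrictions span $B$.

\section{Foliated groupoids and their data}\label{sec:groupoids}

\subsection{Definitions}
\begin{definition}
A \textbf{multiplicative foliation} on $G\rr M$ is an involutive subbundle
$F_G\subseteq TG$ which is a subgroupoid of $TG\rr TM$. Its \textbf{side} is
$F_M=F_G\cap TM$ and its \textbf{core} is $F_\core=F_G\cap A$.
\end{definition}

The map $T\s$ is a projection of $F_G|_M$ with image $F_M$ and kernel $F_\core$.
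So both are subbundles, and
\begin{equation}\label{eq:units}
F_G|_M=F_M\oplus F_\core .
\end{equation}
Sections of $F_M$ extend locally to sections of $F_G$, and these extensions are
tangent to $M$. Hence $F_M$ is involutive.

It follows that $(T\s)\inv(F_M)$ is involutive. It contains $F_G$, so the Bott
connection of $F_G$ restricts to the bundle $(T\s)\inv(F_M)/F_G$. Over $M$ this
bundle is $(F_M\oplus A)/(F_M\oplus F_\core)=A/F_\core$. Since $F_M$ is tangent to
$M$, we get by restriction a flat partial $F_M$-connection on $A/F_\core$:
\begin{equation}\label{eq:nabla}
\nabla_u\bar a=[X,a^r](m)\bmod F_G,\qquad
X\in\Gamma(F_G),\quad X(m)=u\in F_M .
\end{equation}
We call $(A,F_M,F_\core,\nabla)$ the \textbf{data} of $F_G$.

For any partial connection on $A/F_\core$, a section $a\in\Gamma(A)$ is called
\textbf{parallel} if $\bar a$ is. In particular, all sections of $F_\core$ are
parallel.

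\begin{definition}[\cite{JoOr11}]\label{def:IM}
An \textbf{IM-foliation} on a Lie algebroid $A$ is a quadruple
$(A,F_M,F_\core,\nabla)$, where $F_M\subseteq TM$ is an involutive subbundle,
$F_\core\subseteq A$ is a subbundle and $\nabla$ is a flat partial
$F_M$-connection on $A/F_\core$, such that for all parallel $a,b\in\Gamma(A)$ and
all $c\in\Gamma(F_\core)$:
\begin{enumerate}
\item[(I1)] $\rho(c)\in\Gamma(F_M)$,
\item[(I2)] $[a,c]\in\Gamma(F_\core)$,
\item[(I3)] $[a,b]$ is parallel,
\item[(I4)] $\rho(a)$ preserves $F_M$.
\end{enumerate}
\end{definition}

In \cite{JoOr11}, $F_\core$ is also required to be a subalgebroid. This follows
from (I2).

\subsection{The parallel sections}
\begin{proposition}\label{prop:parallel}
Let $F_G$ be a multiplicative foliation. A section $a\in\Gamma(A)$ is parallel if
and only if $a^r$ preserves $F_G$.
\end{proposition}

\begin{proof}
By \eqref{eq:nabla} and Lemma \ref{lem:lift}, we have to show that $(a^r)^T$ is
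tangent to $F_G$ everywhere if it is tangent to $F_G$ at the points of $F_M$. Take
$v\in F_G$ and set $u=T\tg(v)\in F_M$. Write $\phi_\lambda$ for the flow of $a^r$.
By \eqref{eq:translation},
\[
T\s(T\phi_\lambda(u))=u,\qquad T\phi_\lambda(v)=T\phi_\lambda(u)\star v .
\]
The map $T\s:F_G\to F_M$ is a retraction, hence a submersion at $u$. The vector
$(a^r)^T(u)$ is tangent to $F_G$ and lies in the kernel of this submersion. So it
is the initial velocity of a curve $x_\lambda$ in $F_G$ with $T\s(x_\lambda)=u$.
Then $(a^r)^T(v)$ is the initial velocity of $x_\lambda\star v$, which is a curve
in $F_G$.
\end{proof}

\begin{corollary}\label{cor:data}
The data of a multiplicative foliation form an IM-foliation.
\end{corollary}

\begin{proof}
Condition (I1) holds because $T\tg(F_G)\subseteq F_M$. Let $a$ be parallel. For
$c\in\Gamma(F_\core)$, the field $c^r$ is a section of the subgroupoid $F_G$.
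Hence so is $[a^r,c^r]=[a,c]^r$, which gives (I2). The fields preserving $F_G$ are
closed under the bracket, which gives (I3). Finally, for $u\in F_M$ we have
$T\phi^{\rho(a)}_\lambda(u)=T\tg(T\phi^{a^r}_\lambda(u))\in T\tg(F_G)\subseteq F_M$,
which gives (I4).
\end{proof}

\begin{remark}
Formula \eqref{eq:nabla} is the connection written $\nabla^\s$ in \cite{JoOr11}.
That paper first defines the connection in a second way, and characterizes its
parallel sections as in Proposition \ref{prop:parallel}. A flat partial connection
is determined by its parallel sections, so the data considered here are the same
as there.
\end{remark}

\section{Reconstruction of the foliation from its data}\label{sec:reconstruction}
The goal of this section is the following theorem. Together with Corollary
\ref{cor:data}, it proves Theorem 1.

\begin{theorem}\label{thm:main}
Let $G\rr M$ be a source simply connected Lie groupoid with Lie algebroid $A$, and
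let $(A,F_M,F_\core,\nabla)$ be an IM-foliation. There is a unique multiplicative
foliation on $G$ with these data.
\end{theorem}

Near each point of $M$ there is an \textbf{adapted frame} of $A$, i.e., a frame
$a_1,\dots,a_n$ of parallel sections such that $a_1,\dots,a_k$ is a frame of
$F_\core$. A section $\sum f_ia_i$ is parallel if and only if $df_i$ vanishes on
$F_M$ for all $i>k$.

By a \textbf{translation} we mean a finite composite of flow maps of fields $a^r$
with $a$ parallel. The fields $a_i^r$ form a local frame of $\ker T\s$, so the
orbits of the translations are open in the source fibers. These fibers are
connected, and therefore
\begin{equation}\label{eq:transitive}
\text{for each $g\in G$ there is a translation $\psi$ with }\psi(g)=\s(g).
\end{equation}

\subsection{A flat connection along the source fibers}
Let $K=F_\core^r\subseteq TG$ be the subbundle spanned by the fields $c^r$ with
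$c\in\Gamma(F_\core)$. By (I1) it is contained in $H=(T\tg)\inv(F_M)$. Set $W=H/K$.

\begin{lemma}\label{lem:D}
There is a flat partial $(\ker T\s)$-connection $D$ on $W$ such that
\begin{equation}\label{eq:D}
D_{a^r}\bar X=\overline{[a^r,X]}
\end{equation}
for all parallel $a\in\Gamma(A)$ and all $X\in\Gamma(H)$.
\end{lemma}

\begin{proof}
Let $a$ be parallel. The field $a^r$ preserves $K$ by (I2). Its flow covers, via
$\tg$, the flow of $\rho(a)$, so it preserves $H$ by (I4) and Lemma
\ref{lem:lift}. Thus the right hand side of \eqref{eq:D} is a well defined section
of $W$, and it obeys the Leibniz rule in $\bar X$.

Given an adapted frame over $U\subseteq M$, there is hence a unique partial
connection $D$ over $\tg\inv(U)$ satisfying \eqref{eq:D} for $a=a_1,\dots,a_n$.
For any parallel section $a=\sum f_ia_i$ we have
\[
[a^r,X]=\sum_i(f_i\circ\tg)\,[a_i^r,X]-\sum_i df_i(T\tg(X))\,a_i^r .
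\]
In the last sum, the terms with $i\leq k$ lie in $K$, and those with $i>k$ vanish
because $T\tg(X)$ takes values in $F_M$. So \eqref{eq:D} holds for all parallel
sections. In particular $D$ does not depend on the frame and is defined on all of
$G$. By (I3), \eqref{eq:D} and the Jacobi identity,
$[D_{a_i^r},D_{a_j^r}]=D_{[a_i,a_j]^r}$. Hence $D$ is flat.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Uniqueness.} A multiplicative foliation with the given data is equal to
$F_M\oplus F_\core$ along $M$. By Proposition \ref{prop:parallel} and Lemma
\ref{lem:lift} it is invariant under translations. By \eqref{eq:transitive}, this
determines it.

\medskip

\emph{Construction.} By Lemma \ref{lem:transport}, the subbundle
$(F_M\oplus F_\core)/F_\core$ of $W|_M$ extends to a $D$-invariant subbundle of
$W$. Let $F_G$ be the preimage of this extension in $H$. Then
\[
K\subseteq F_G\subseteq H,\qquad F_G|_M=F_M\oplus F_\core,
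\]
and \eqref{eq:D} shows that $a^r$ preserves $F_G$ for every parallel $a$. By Lemma
\ref{lem:lift}, $F_G$ is invariant under translations.

\medskip

\emph{Multiplicativity.} Take $v\in F_G(g)$ and choose $\psi$ as in
\eqref{eq:transitive}. Then $T\psi(v)=u+c$ with $u\in F_M$ and $c\in F_\core$, and
$u=T\s(v)$ by \eqref{eq:translation}. Thus $T\s(v)\in F_M$, and $T\tg(v)\in F_M$
because $v\in H$. Let $w\in T_hG$ be any vector with $T\tg(w)=u$. By
\eqref{eq:translation} and the linearity of the product,
\[
T\psi(v\star w)=(u+c)\star(w+0_h)=w+c\star0_h .
\]
Since $c\star0_h\in K\subseteq F_G$, we conclude that
\[
v\star w\in F_G\quad\Longleftrightarrow\quad w\in F_G .
\]
So $F_G$ is closed under products. Taking $w=v\inv$, for which
$v\star w=T\tg(v)\in F_M\subseteq F_G$, we see that it is closed under inversion.
Hence $F_G$ is a subgroupoid of $TG$ over $F_M$.

\medskip

\emph{Involutivity.} The formula $R(X,Y)=[X,Y]\bmod F_G$ defines a tensor
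$R:\wedge^2F_G\to TG/F_G$. It is invariant under translations because $F_G$ is. By
\eqref{eq:transitive}, it suffices to show that $R$ vanishes on
$F_G|_M=F_M\oplus F_\core$. A section $c$ of $F_\core$ is parallel, so the section
$c^r$ of $F_G$ preserves $F_G$, and $R(c,\cdot)=0$. Two sections of $F_M$ extend
locally to sections of $F_G$. Along $M$, the bracket of the extensions is the
bracket of the given sections, which lies in $F_M$. So $R$ vanishes on
$\wedge^2F_M$ as well.

\medskip

\emph{The data.} The side and the core of $F_G$ are $F_M$ and $F_\core$. The
fields $a_i^r$ of an adapted frame preserve $F_G$, so the $a_i$ are parallel for
the connection \eqref{eq:nabla}. This connection has therefore a parallel frame in
common with $\nabla$ near each point, and the two are equal. \qed

\section{Foliated algebroids}\label{sec:algebroids}

\subsection{Linear foliations}
A vector bundle $q:A\to M$ is a source simply connected Lie groupoid under
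fiberwise addition. The product of its tangent groupoid is the addition of
$TA\to TM$, and all sums in $TA$ below refer to this vector bundle. The right
invariant fields are the vertical lifts $a^\uparrow$, and the Lie algebroid is $A$
with zero anchor and zero bracket. We call the multiplicative foliations on this
groupoid \textbf{linear foliations}.

\begin{proposition}\label{prop:linear}
Passing to the data is a bijection from the linear foliations on $A$ to the
quadruples $(A,F_M,F_\core,\nabla)$, where $F_M\subseteq TM$ is an involutive
subbundle, $F_\core\subseteq A$ is a subbundle and $\nabla$ is a flat partial
$F_M$-connection on $A/F_\core$. The linear foliation with these data is
\begin{equation}\label{eq:FA}
F_A=\{Ta(u)+\hat c(u)\mid u\in F_M,\ a\text{ parallel},\ c\in\Gamma(F_\core)\}.
\end{equation}
It is a vector subbundle of $TA\to TM$ over $F_M$, of rank $\rk A+\rk F_\core$.
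For $a\in\Gamma(A)$,
\begin{equation}\label{eq:test}
\hat a(F_M)\subseteq F_A\iff a\in\Gamma(F_\core),\qquad
Ta(F_M)\subseteq F_A\iff a\text{ is parallel}.
\end{equation}
\end{proposition}

\begin{proof}
The bijection is Theorem 1, since (I1)--(I4) hold trivially for the zero anchor
and bracket. The flow of $a^\uparrow$ has derivative
\begin{equation}\label{eq:vertical}
T\phi^{a^\uparrow}_\lambda(\xi)=\lambda\,Ta(Tq(\xi))+\xi .
\end{equation}
By \eqref{eq:units}, the restriction of $F_A$ to the zero section consists of the
vectors $\hat c(u)$ with $u\in F_M$ and $c\in\Gamma(F_\core)$. This gives the
first equivalence in \eqref{eq:test}. Every point of $A$ lies on a parallel
section $a$, and the time one flow of $a^\uparrow$ leaves $F_A$ invariant by
Proposition \ref{prop:parallel}. This gives \eqref{eq:FA}.

By \eqref{eq:FA}, the fiber of $F_A$ over $u\in F_M(m)$ is a vector space spanned
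by values of smooth sections of $F_A\to F_M$. It projects onto $A_m$ with kernel
isomorphic to $F_\core(m)$. So $F_A\to F_M$ is a subbundle of the stated rank.

If $a$ is parallel, then $Ta(F_M)\subseteq F_A$ by \eqref{eq:FA}. Conversely, if
$Ta(F_M)\subseteq F_A$, then the flow of $a^\uparrow$ leaves $F_A$ invariant by
\eqref{eq:vertical}, and $a$ is parallel by Proposition \ref{prop:parallel}.
\end{proof}

\subsection{Morphic foliations}
\begin{definition}
A \textbf{morphic foliation} on a Lie algebroid $A$ is an involutive subbundle
$F_A$ of $TA\to A$ which is also a subalgebroid of $TA\to TM$ over a subbundle
$F_M\subseteq TM$.
\end{definition}

A morphic foliation is in particular a linear foliation, and its \textbf{data} are
those of this linear foliation. Here \eqref{eq:nabla} reads
$\nabla_u\bar a=[X,a^\uparrow](0_m)\bmod F_A$. Choosing for $X$ a linear vector
field, one finds the connection written $\nabla^A$ in \cite{JoOr11}.

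\begin{proof}[Proof of Theorem 2]
By Proposition \ref{prop:linear}, the first assertion amounts to the following: a
linear foliation $F_A$ is a subalgebroid of $TA\to TM$ if and only if its data
satisfy (I1)--(I4). The bundle $F_A\to F_M$ is spanned by the restrictions of the
sections $Ta$ with $a$ parallel and $\hat c$ with $c\in\Gamma(F_\core)$. We apply
the criterion of \S\ref{sec:TA} to this family. The brackets of two sections of
the second kind vanish. By \eqref{eq:TA}, \eqref{eq:test} and Lemma
\ref{lem:lift}, the other conditions are
\begin{align*}
\rho_{TA}(\hat c)=\rho(c)^\uparrow\text{ is tangent to }F_M
 &\iff \rho(c)\in\Gamma(F_M),\\
[Ta,\hat c]=\widehat{[a,c]}\text{ maps }F_M\text{ to }F_A
 &\iff [a,c]\in\Gamma(F_\core),\\
[Ta,Tb]=T[a,b]\text{ maps }F_M\text{ to }F_A
 &\iff [a,b]\text{ is parallel},\\
\rho_{TA}(Ta)=\rho(a)^T\text{ is tangent to }F_M
 &\iff \rho(a)\text{ preserves }F_M .
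\end{align*}
These are exactly (I1)--(I4).

For the second assertion, let $F_G$ have the same data as $F_A$. The fiber of
$A(F_G)$ over $u\in F_M$ is $A(TG)_u\cap T_uF_G$. This is the kernel at $u$ of the
derivative of the retraction $T\s:F_G\to F_M$, so its dimension is
$\dim F_G-\dim F_M=\rk A+\rk F_\core$. For $a$ parallel and
$c\in\Gamma(F_\core)$, the vectors $j_G(Ta(u))$ and $j_G(\hat c(u))$ are tangent
to $F_G$ by \eqref{eq:j}, Proposition \ref{prop:parallel} and \eqref{eq:units}.
Hence $j_G(F_A)\subseteq A(F_G)$, and equality holds because the ranks agree.
\end{proof}

\section{Further remarks}\label{sec:remarks}
Simple connectedness was used only to make the parallel transport in Lemma
\ref{lem:transport} independent of the path. The proof therefore identifies the
obstruction in general.

\begin{corollary}
Let $G\rr M$ be a source connected Lie groupoid. An IM-foliation on its Lie
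algebroid comes from a multiplicative foliation on $G$ if and only if, for each
$m\in M$, the holonomy of $D$ on $\s\inv(m)$ leaves the subspace
$(F_M(m)\oplus F_\core(m))/F_\core(m)$ of $W_m$ invariant. The foliation is then
unique.
\end{corollary}

\begin{proof}
If the condition holds, the proofs of Lemma \ref{lem:transport} and Theorem
\ref{thm:main} apply unchanged. Conversely, if $F_G$ exists, then
$K\subseteq F_G\subseteq H$, and $F_G/K$ is $D$-invariant by Proposition
\ref{prop:parallel} and \eqref{eq:D}.
\end{proof}

\begin{example}
If $F_M=0$, the subspace to be transported is zero. There is no obstruction, and
$F_G=F_\core^r$. This includes the case of an ideal in the Lie algebra of a
connected Lie group.
\end{example}

\begin{example}
Let $G=\R^2/\bigl((x,y)\sim(x,y+e^x)\bigr)$, a bundle of circles over $M=\R$. Take
$F_M=TM$, $F_\core=0$ and the connection for which $\partial_y$ is parallel. Then
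$W=TG$, and the holonomy around the circle over $x$ sends $\partial_x$ to
$\partial_x-e^x\partial_y$. So this IM-foliation does not come from a
multiplicative foliation on $G$.
\end{example}

\appendix
\section{Two standard facts on subbundles}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Locally, $E$ is a regular level set of the fiberwise linear functions
$\ell_\alpha$ on $TN$, where $\alpha$ runs through a frame of the annihilator of
$E$. We have $Y^T(\ell_\alpha)=\ell_{\mathcal L_Y\alpha}$, and
$(\mathcal L_Y\alpha)(X)=\alpha([X,Y])$ for $X\in\Gamma(E)$. This proves (1), and
with it the first equivalence in (2). The second one holds because $E$ is a closed
submanifold of $TN$ and $T\phi^Y_\lambda$ is the flow of $Y^T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
On each source fiber, $D$ is a flat connection on a simply connected manifold. So
parallel transport from the unit does not depend on the path, and it defines a
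family $L$ of subspaces of $W$ which is parallel along each source fiber. It
remains to see that $L$ is smooth.

Cover $G$ by charts $V\times B$, with $V\subseteq M$ open and $B$ a ball, in which
$\s$ is the first projection and $W$ has a parallel frame. In such a frame, $L$ is
a map from $V\times B$ to a Grassmannian which does not depend on the second
variable. So if $L$ is smooth along one local section of $\s$ through a point of
$\{m\}\times B$, it is smooth near all of $\{m\}\times B$. The set of points of
$\s\inv(m)$ near which $L$ is smooth is therefore open and closed in $\s\inv(m)$.
It contains $m$, because $L$ is smooth along the unit section. Hence it is all of
$\s\inv(m)$.
\end{proof}

\end{document}
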